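\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}

\begin{document}

\title{Critical snarks with cyclic connectivity 6\\ are universal and hard to recognise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a snark is removable if its deletion leaves a graph that is still not $3$-edge-colourable. A snark is critical if no two adjacent vertices form a removable set, bicritical (or irreducible) if no two vertices do, and strictly critical if it is critical but not bicritical. We prove that recognising each of these three classes is $\DP$-complete, even among cyclically $6$-connected cubic graphs. Hence none of them admits efficiently verifiable certificates of membership unless $\NP=\coNP$. We also determine all the ways in which a critical snark can fail to be bicritical: up to isolated vertices, every simplicial complex is the complex of removable sets of a cyclically $6$-connected critical snark. Both results come from one construction, which converts an arbitrary cubic graph into a cyclically $6$-connected cubic graph of linear size that is colourable if the original graph is, and is a hypohamiltonian snark otherwise.
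\end{abstract}

\section{Introduction}

A \emph{snark} is a connected cubic graph that has no proper $3$-edge-colouring. Many snarks owe their uncolourability to a smaller snark hidden inside them, and it is natural to hope that those which do not can be described. Nedela and Škoviera \cite{NS} made this idea precise. Call a set $X$ of vertices of a snark $G$ \emph{removable} if $G-X$ is not $3$-edge-colourable. The snark is \emph{critical} if no pair of adjacent vertices is removable, and \emph{bicritical} if no pair of vertices is removable. They proved that the bicritical snarks are exactly those that cannot be reduced to a smaller snark along any edge cut. The critical snarks are those that cannot be reduced along a cut with at most five edges. The same two classes arise as the snarks that are edge-critical and vertex-critical for nowhere-zero $4$-flows \cite{MS-flow}.

There is some evidence that these classes have a manageable structure. Bicritical snarks factorise uniquely into cyclically $5$-connected ones \cite{ChS}, and the uncolourability of the small cyclically $5$-connected critical snarks can be explained by a short list of constructions \cite{Morph}. Only about $1.5$ percent of the critical snarks of order at most $36$ are \emph{strictly critical}, that is, critical but not bicritical \cite{MS-flow}. Infinite families of strictly critical snarks with cyclic connectivity $4$ and $5$ appear in \cite{ChS,GS}. Recently, Mazák, Rajník, and Škoviera \cite{MRS} found such snarks with cyclic connectivity $6$, the largest value that any snark is conjectured to have \cite{JS}.

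Two basic questions have, as far as we know, remained open. Can critical snarks be characterised, at least when they are highly connected? And which sets of vertices can be removable in a strictly critical snark? The known test for criticality takes exponential time \cite{CSM}, and the results on strictly critical snarks mostly concern the existence of examples. In this paper we answer both questions.

Recall that $\DP$ is the class of intersections of a language in $\NP$ with a language in $\coNP$ \cite{PY}. It is the usual home of criticality problems; for instance, minimal unsatisfiability \cite{PW} and minimal uncolourability for vertex colourings \cite{CM} are $\DP$-complete.

\begin{theorem}\label{thm:dp}
It is $\DP$-complete to decide whether a cyclically $6$-connected cubic graph is
\begin{enumerate}
\item[{\rm (i)}] a critical snark;
\item[{\rm (ii)}] a bicritical snark;
\item[{\rm (iii)}] a strictly critical snark.
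\end{enumerate}
Moreover, it is $\NP$-hard to decide whether a given cyclically $6$-connected critical snark is bicritical.
\end{theorem}

Thus, unless $\NP=\coNP$, none of the three classes can be generated by rules that give each member a derivation verifiable in polynomial time.

The removable sets of a snark form a family closed under taking subsets, and this family contains all singletons. Our second result says that for critical snarks nothing else can be said about it.

\begin{theorem}\label{thm:complex}
Let $\Delta$ be a family of subsets of a finite set $W$ that is closed under taking subsets. Then there is a cyclically $6$-connected critical snark $G$ with $W\subseteq V(G)$ in which a set of at least two vertices is removable if and only if it belongs to $\Delta$.

In particular, up to isolated vertices, every simple graph is the graph of removable pairs of a cyclically $6$-connected critical snark.
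\end{theorem}

We derive both theorems from the following construction.

\begin{theorem}\label{thm:main}
Let $H$ be a cubic graph and let $U\subseteq V(H)$ be a set of odd size which spans at most one edge and no loop. One can construct in polynomial time a cyclically $6$-connected cubic graph $G$ of order $O(|V(H)|)$ with $U\subseteq V(G)$ and the following properties.
\begin{enumerate}
\item[{\rm (i)}] The set $U$ spans the same edges in $G$ as in $H$.
\item[{\rm (ii)}] For every $X\subseteq U$, including $X=\emptyset$, the graph $G-X$ is $3$-edge-colourable if and only if $H-X$ is.
\item[{\rm (iii)}] The graph $G-U$ is Hamiltonian, and so is $G-x$ for every vertex $x\notin U$.
\item[{\rm (iv)}] The graph $G$ contains a subdivision of $H$.
\end{enumerate}
\end{theorem}

If $|U|=1$ and $H$ is uncolourable, then $G$ is \emph{hypohamiltonian}: it is not Hamiltonian, but all its vertex-deleted subgraphs are. Hypohamiltonian snarks are bicritical \cite{Steffen}. So every snark, however trivial or far from being colourable, is encoded in an irreducible one. Skupień \cite{Sk} showed that there are exponentially many hypohamiltonian snarks; Theorem~\ref{thm:main} gives more.

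\begin{corollary}\label{cor:count}
There is a constant $c>0$ such that, for all large $N$, the cyclically $6$-connected snarks of order at most $N$ include at least $N^{cN}$ hypohamiltonian ones and at least $N^{cN}$ strictly critical ones.
\end{corollary}

The main idea is a switch with two states, described in Section~\ref{sec:ring}. In Section~\ref{sec:hide} we wire it into a graph that behaves like an Isaacs flower snark in one state and like $H$ in the other. The first state provides all the Hamilton cycles, while the second alone decides colourability. The switch is made of negators, which go back to Loupekine \cite{Loup}, and which Holyer \cite{Holyer} used to build components with two states. What matters here is that our switch can be short-circuited locally at each of its own vertices.

In Section~\ref{sec:six} we raise the cyclic connectivity to $6$ by Kochol's superposition \cite{Kochol}. Superposition along a cycle with superedges taken from Isaacs snarks was used to preserve hypohamiltonicity by Máčajová and Škoviera \cite{MS-hypo}, and to preserve criticality in \cite{MRS}. We prove a version of it suited to our purpose. Section~\ref{sec:app} contains the applications. None of the proofs uses a computer.

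\section{Preliminaries}

\subsubsection*{Basics}

Cubic graphs may be disconnected and may have loops and parallel edges. We think of an edge as consisting of two \emph{half-edges}. A cubic graph is \emph{cyclically $k$-connected} if every edge cut that has a cycle on each side contains at least $k$ edges. The \emph{theta graph} consists of two vertices joined by three edges.

\subsubsection*{Multipoles and colourings}

A \emph{multipole} is a cubic graph in which some ends of edges, called \emph{semiedges}, are incident with no vertex. A \emph{colouring} is a proper $3$-edge-colouring with colours from $\K=\mathbb{Z}_2\times\mathbb{Z}_2-\{0\}$. Equivalently, it is an assignment of elements of $\K$ to the edges that sums to zero at each vertex. When discussing colourings of $G-X$ we keep the edges incident with $X$ and regard $G-X$ as a multipole; this does not affect colourability. The following fact is standard.

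\begin{lemma}[Parity Lemma]
In a colouring of a multipole with $k$ semiedges, each colour occurs on a number of semiedges congruent to $k$ modulo $2$. In particular, the colours of the semiedges sum to zero.
\end{lemma}

We also use the following observation of Steffen \cite{Steffen}.

\begin{lemma}\label{lem:ham}
If $G$ is cubic and $G-x$ is Hamiltonian, then $G-\{x,y\}$ is colourable for every vertex $y\ne x$.
\end{lemma}

\begin{proof}
Colour a Hamilton cycle of $G-x$ alternately with two colours, starting and ending at $y$. Give the third colour to all other edges.
\end{proof}

\subsubsection*{Isaacs snarks}

For odd $n$, the \emph{Isaacs snark} $J_n$ consists of $n$ cyclically arranged \emph{blocks}. A block is a claw with a \emph{centre}, three \emph{ports} numbered $1,2,3$, and three edges called \emph{spokes}. Equally numbered ports of consecutive blocks are adjacent, except at one place, where the numbers $1$ and $2$ are interchanged. Along any stretch of fewer than $n$ consecutive blocks we can renumber the ports so that they lie on three paths, \emph{wires} $1$, $2$, and $3$. It is well known that $J_n$ is uncolourable and that it is cyclically $6$-connected for $n\ge7$; see \cite{Isaacs,MS-hypo}.

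Isaacs snarks are also hypohamiltonian \cite{Fiorini}, but we need more control over their paths. Two blocks are \emph{distant} if at least nine blocks lie between them in each direction. An \emph{end condition} for a block is a requirement on a path of one of two kinds:
\begin{itemize}
\item the path ends at the centre and contains a specified spoke;
\item the path ends at a specified port and avoids the spoke at this port.
\end{itemize}

\begin{lemma}\label{lem:flower}
Let $n\ge21$ be odd.
\begin{enumerate}
\item[{\rm (i)}] For every vertex $x$ the graph $J_n-x$ has a Hamilton cycle. It can be chosen to avoid a given spoke of a given block distant from the block of $x$.
\item[{\rm (ii)}] Given pairwise distant blocks, prescribe end conditions in two of them and forbid one spoke in each of the others. Then $J_n$ has a Hamilton path that satisfies both end conditions and avoids all forbidden spokes.
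\item[{\rm (iii)}] Let $y$ and $y'$ be ports of distant blocks $Y$ and $Y'$. The graph obtained from $J_n$ by deleting the centres of $Y$ and $Y'$ is covered by two disjoint paths, one joining $y$ to $y'$ and one joining the other two ports of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two ways of covering a stretch of blocks. Let $\{i,j,k\}=\{1,2,3\}$.

A step of a \emph{single track} covers two consecutive blocks with one path. The path enters on wire $i$, follows it to the second block, and passes through the centre to wire $k$. It then returns to the first block, passes through the centre to wire $j$, and leaves along wire $j$. It avoids spoke $i$ of the first block and spoke $j$ of the second.

A step of a \emph{double track} covers one block with two paths. One follows wire $k$. The other enters on wire $j$, passes through the centre, and leaves on wire $i$. Thus the vacant wire changes from $i$ to $j$, and spoke $k$ is avoided.

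In both cases the index (the wire in use, or the vacant wire) performs an arbitrary walk in a triangle. A walk of any given length at least $2$ can join any two vertices of a triangle, so we may prescribe the index freely at places at least two steps apart. A given spoke can be avoided by prescribing the index at one or both sides of its block. In all the constructions below, distant blocks leave enough room for these prescriptions.

(i) If $x$ is a port, traverse its block along the path formed by the other three vertices, and cover the remaining $n-1$ blocks by a single track. If $x$ is a centre, perform a step of a single track on the two neighbouring blocks, with all three wires running straight through the block of $x$. Cover the remaining $n-3$ blocks by a single track.

(ii) We place a single track on one of the two arcs between the end blocks and a double track on the other. At an end block the tracks can be completed in two ways. The completion is \emph{turning} if the two paths of the double track are joined to each other and the single track leads to the end vertex. It is \emph{passing} if one path of the double track leads to the end vertex and the other is joined to the single track. Both are available for every end condition.

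Suppose that the end vertex is port $k$. Join ports $i$ and $j$ through the centre. For a turning completion, continue from ports $i,j$ into the double track and from port $k$ into the single track. For a passing completion, continue from ports $i,k$ into the double track and from port $j$ into the single track.

Suppose that the end vertex is the centre and spoke $k$ is to be used. Let the double track run straight through the block on wires $i$ and $j$, and extend all three wires to the next block on the other side. In that block, one wire continues as the single track and the other two are joined through the centre. The completion is turning if the continuing wire is $k$, and passing otherwise.

The single track needs an even number of blocks. The two arcs together contain $n-2$ blocks, so their lengths have different parities and one of them is suitable. A turning completion at one end and a passing completion at the other produce the required path.

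(iii) At $Y'$ use the turning completion that ends at the centre with the spoke at $y'$, and then delete the centre. At $Y$ continue from $y$ into the single track and from the other two ports into the double track. Choose the arcs as in (ii).
\end{proof}

\section{Rings of negators}\label{sec:ring}

The \emph{negator} $N$ consists of a hexagon $p\,a\,b\,q\,d\,c$, a vertex $z$ adjacent to $p$ and $q$, and one semiedge at each of $a,b,c,d,z$. It is the Petersen graph with a path on three vertices removed. One end of that path was adjacent to $b$ and $c$, the other end to $a$ and $d$, and the middle vertex to $z$.

Given a colouring of $N$, let $\alpha$ be the sum of the colours of the semiedges at $b$ and $c$, and let $\beta$ be the corresponding sum for $a$ and $d$. Then $\alpha+\beta$ is the colour of the semiedge at $z$. If $\alpha$ and $\beta$ were both nonzero, the colouring would extend to the Petersen graph. Hence \emph{exactly one of $\alpha$ and $\beta$ is zero}.

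For $m\ge2$ we define the \emph{ring} $R_m$. For each $i\in\mathbb{Z}_m$ take a copy $N_i$ of $N$ and a new vertex $o_i$, and put $E_i=V(N_i)\cup\{o_i\}$. Use the semiedges at $a,b,c,d$ to form the edges
$$a_{i-1}o_i,\qquad o_ib_i,\qquad d_{i-1}c_i .$$
The ring has $2m$ semiedges: $t_i$ at $o_i$, and $h_i$ at $z_i$.

\begin{lemma}\label{lem:ringpaths}
Let $I$ be a nonempty subset of $\mathbb{Z}_m$.
\begin{enumerate}
\item[{\rm (i)}] The vertices of $R_m$ can be covered by disjoint paths $P_j$, $j\in I$, where $P_j$ joins $o_j$ to $z_j$ and has an even number of vertices.
\item[{\rm (ii)}] Let $m\ge4$ and $x\in E_i$. There are vertices $v\in\{o_i,z_i\}$ and $v'\in\{o_{i+1},z_{i+1}\}$, depending only on $x$, with the following property. If $i-1,i+2\in I$ and $i,i+1\notin I$, then $R_m-x$ can be covered by disjoint paths $P_j$, $j\in I$, and $P$, where $P_j$ joins $o_j$ to $z_j$ and $P$ joins $v$ to $v'$.
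\end{enumerate}
\end{lemma}

\begin{proof}
We omit the indices of vertices when they are clear.

(i) For $j\notin I$ cover $E_j$ by the paths $o\,b\,a$ and $c\,p\,z\,q\,d$. For $j\in I$ cover $N_j$ in one of the following four ways. In the second row, the additional path from $a$ to $d$ is called the \emph{turn}.
$$
\begin{array}{l|c|c}
 & \text{from $z$ to $b$} & \text{from $z$ to $c$}\\ \hline
\text{without a turn} & z\,q\,d\,c\,p\,a\,b & z\,p\,a\,b\,q\,d\,c\\
\text{with a turn} & z\,q\,b \ \text{ and }\ a\,p\,c\,d & z\,p\,c\ \text{ and }\ a\,b\,q\,d
\end{array}
$$
Use a turn in $N_j$ exactly when $j+1\notin I$. If $j-1\in I$, use the path from $z_j$ to $b_j$ and append $o_j$. If $j-1\notin I$, use the path from $z_j$ to $c_j$. Continue it backwards through the preceding sets $E_l$ with $l\notin I$, around the nearest turn, and forwards again to $o_j$. This gives the paths $P_j$. Their orders are even because each $E_l$ has eight vertices and each turn has four.

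(ii) We proceed as in (i) outside $E_i\cup E_{i+1}$, except that $P_{i+2}$ is formed from the path from $z$ to $b$, and that we are free to choose whether $N_{i-1}$ has a turn. Write $o\rightsquigarrow c$, or $c\rightsquigarrow o$, for the path between $o_i$ and $c_i$ through this turn; the turn is created only if this path is used. We cover $E_i-x$ as follows.
$$
\begin{array}{c|l@{\qquad\qquad}c|l}
x & \text{path} & x & \text{path}\\ \hline
o & z\,p\,c\,d\,q\,b\,a & b & o\rightsquigarrow c\,d\,q\,z\,p\,a\\
z & o\,b\,q\,d\,c\,p\,a & d & o\rightsquigarrow c\,p\,z\,q\,b\,a\\
a & o\,b\,q\,z\,p\,c\,d & p & z\,q\,d\,c\rightsquigarrow o\,b\,a\\
c & o\,b\,a\,p\,z\,q\,d & q & z\,p\,a\,b\,o\rightsquigarrow c\,d
\end{array}
$$
Each of these paths starts at $o_i$ or $z_i$ and ends at $a_i$ or $d_i$. From $a_i$ continue through $E_{i+1}$ along $o\,b\,a\,p\,c\,d\,q\,z$, and from $d_i$ continue along $c\,d\,q\,z\,p\,a\,b\,o$. The result is the path $P$.
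\end{proof}

The next lemma shows that the ring is a switch with two states.

\begin{lemma}\label{lem:ringcol}
An assignment $\varphi$ of colours to the semiedges of $R_m$ extends to a colouring of $R_m$ if and only if at least one of the following conditions holds:
\begin{enumerate}
\item[{\rm (A)}] $\varphi(t_i)=\varphi(h_i)$ for all $i$;
\item[{\rm (B)}] $\varphi(h_i)=\varphi(t_{i+1})$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a colouring, and let $\alpha_i$ and $\beta_i$ be the two sums for $N_i$. We have
$$\beta_{i-1}+\alpha_i=\varphi(t_i),\qquad \alpha_i+\beta_i=\varphi(h_i).$$
If $\beta_{i-1}=0$, then $\alpha_i\ne0$, and therefore $\beta_i=0$. So either all $\beta_i$ are zero, which gives (A), or none of them is. In the latter case all $\alpha_i$ are zero, which gives (B).

Conversely, assume (A). Choose a colour $\gamma\ne\varphi(t_1)$ and apply Lemma~\ref{lem:ringpaths}(i) with $I=\{j:\varphi(t_j)\ne\gamma\}$. As $P_j$ has even order, we can colour it alternately with the two colours other than $\gamma$ in agreement with $t_j$ and $h_j$. Give colour $\gamma$ to the remaining edges.

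Case (B) is symmetric. Indeed, $R_m$ has an automorphism that sends $o_{i+1}$ to $o_{-i}$ and $N_i$ to $N_{-i}$, interchanging $a$ with $b$, $c$ with $d$, and $p$ with $q$. It maps the pair $\{h_i,t_{i+1}\}$ to $\{h_{-i},t_{-i}\}$.
\end{proof}

\section{Graphs with Hamiltonian vertex-deleted subgraphs}\label{sec:hide}

In this section we prove Theorem~\ref{thm:main} apart from the claim about connectivity.

\begin{theorem}\label{thm:hide}
Under the assumptions of Theorem~\ref{thm:main}, one can construct in polynomial time a simple triangle-free cubic graph $G_0$ of order $O(|V(H)|)$ with properties {\rm (i)--(iv)}, together with a Hamilton cycle of $G_0-U$.
\end{theorem}

Let $\varepsilon$ be the edge spanned by $U$, if there is one. We first insert a \emph{digon} into every other edge of $H$; that is, we subdivide the edge twice and double its middle part. This does not change the colourability of $H-X$ for $X\subseteq U$, so we keep the name $H$ for the new graph. Now $H$ has no loops and contains at least two digons. Each vertex of a digon has at most one neighbour in $U$.

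Take $J_n$ with $n=60|V(H)|+1$ and mark $6|V(H)|$ pairwise distant blocks. Identify the vertices of $H-U$ with the centres of distinct marked blocks. Replace the centre of one more marked block with a graph $L$ on the vertex set $U$, defined as follows. If $|U|=1$, then $L$ is a single vertex. If $|U|=2k+1\ge3$, then $L$ is the \emph{ladder} formed by the path
$$l_k\dots l_1\,s\,r_1\dots r_k$$
and the rungs $l_jr_j$, $1\le j\le k$. The three spokes of the block are attached to $s$, $l_k$, and $r_k$. If $\varepsilon$ exists, we let it be the rung $l_1r_1$.

Denote the resulting cubic graph by $K$. A \emph{cell} of $K$ is either $L$ or the centre of another marked block. An edge \emph{belongs} to a cell if it has at least one end in the cell.

\begin{lemma}\label{lem:K}
The graph $K$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] For every $X\subseteq U$, the graph $K-X$ is uncolourable.
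\item[{\rm (ii)}] The graph $K-U$ is Hamiltonian, and so is $K-y$ for every $y\notin U$.
\item[{\rm (iii)}] Let $e,e',f,f'$ be edges belonging to four distinct cells, let $y$ be an end of $e$, and let $y'$ be an end of $e'$. Then $K$ has a Hamilton path from $y$ to $y'$ that avoids $e$ and $e'$ and contains $f$ and $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Parity Lemma to $K-U$. In a colouring of $K-X$ the three spokes at $L$ would have distinct colours, and $J_n$ would be colourable.

For the other two parts we show that every cell has the following two properties.
\begin{enumerate}
\item[(a)] For any two of its spokes, there is a path that enters by one of them, covers the cell, and leaves by the other. Every edge belonging to the cell lies on such a path.
\item[(b)] For every vertex $y$ of the cell and every edge $e$ at $y$, there is a path that starts at $y$, avoids $e$, covers the cell, and leaves by a spoke.
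\end{enumerate}
Both are trivial for a single vertex. In the ladder, (a) is witnessed by the path $l_k\dots s\dots r_k$ and the two zigzag paths that start at $s$ and use all rungs. The zigzags also prove (b) for $y=s$. By symmetry it remains to treat $y=l_j$. One path follows $l_j\dots l_1\,s\,r_1\dots r_j$ and then zigzags through the rungs $j+1,\dots,k$. Another follows $l_j\dots l_k\,r_k\dots r_j$, zigzags through the rungs $j-1,\dots,1$, and ends at $s$. These paths start with different edges, and each ends at a vertex other than $y$ that is incident with a spoke. One of them avoids $e$.

Part (ii) now follows from Lemma~\ref{lem:flower}(i) and (a). For (iii) we apply Lemma~\ref{lem:flower}(ii). If $y$ lies in a cell, require the path in $J_n$ to end at the corresponding centre with the spoke given by (b). Otherwise $y$ is a port and $e$ is its spoke, which is an end condition of the second kind. Treat $y'$ in the same way. In the cell of $f$, choose by (a) a path containing $f$ and forbid the spoke that it does not use; do the same for $f'$. Finally, expand the path in $J_n$ inside the ladder using (a) or (b).
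\end{proof}

Next we select edges of $K$ such that cutting them and rejoining their halves in a shifted order produces $H$.

\begin{lemma}\label{lem:order}
There is a cyclic sequence $e_1,\dots,e_m$ of distinct directed edges of $K$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] It contains all edges of $K$ incident with $V(H)$ except $\varepsilon$, and it does not contain $\varepsilon$.
\item[{\rm (ii)}] Any four consecutive terms belong to four distinct cells.
\item[{\rm (iii)}] Let $B$ be the cubic graph obtained by cutting all $e_i$ and joining the half of $e_i$ at its head to the half of $e_{i+1}$ at its tail, for every $i$. Then $B$ is the disjoint union of $H$ and a colourable graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,y'$ be the vertices of one digon of $H$, and let $w,w'$ be the vertices of another. By Lemmas~\ref{lem:K}(ii) and~\ref{lem:ham}, there is a colouring $\varphi$ of $K-\{y,y'\}$. Write $\K=\{\gamma_1,\gamma_2,\gamma_3\}$.

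At each vertex of $H$, identify its half-edges in $H$ with its half-edges in $K$, keeping $\varepsilon$ fixed. Do this so that one of the two edges $ww'$ of $H$ corresponds to spokes of colours $\gamma_1,\gamma_2$, and the other to spokes of colours $\gamma_2,\gamma_3$.

Each edge of $H$ other than $\varepsilon$ now links two edges of $K$. These links arrange the edges mentioned in (i) into sequences, which we call \emph{runs}. A run consists either of two spokes, or of a spoke at a digon vertex, an edge of the ladder, and a spoke at another digon vertex. In both cases its edges belong to distinct cells, and it begins and ends with a half-edge at a port.

Consider the multigraph with vertex set $\K$ that has one edge for each run, joining the colours of its first and last edge. It is connected, thanks to the two runs given by $w$ and $w'$. The half-edges at the ends of the runs correspond to the dangling edges of $K-V(H)$. Their number is even, so by Parity Lemma all degrees of the multigraph are even. An Euler tour therefore orders and directs the runs so that the last edge of each run has the same colour as the first edge of the next one.

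Between each run and the next, insert three spokes of this common colour, directed arbitrarily and taken from three cells not used so far. There are at most $3|V(H)|/2$ runs, so there are enough cells. The resulting sequence satisfies (i) and (ii). The new edges of $B$ that are formed within runs, together with $\varepsilon$, constitute $H$. Every other new edge joins two half-edges of the same colour, so $\varphi$ gives a colouring of $B-V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hide}]
Take the sequence from Lemma~\ref{lem:order} and a ring $R_m$. Cut each $e_i$, and join the half at its tail to $t_i$ and the half at its head to $h_i$. Let $G_0$ be the resulting cubic graph. Its order is linear, and $U$ spans no edge other than $\varepsilon$.

The ring and the uncut part of $K$ are simple and triangle-free. Only the vertices $o_i$ and $z_i$ of the ring have neighbours outside it; each has one such neighbour, and no two of them are adjacent. Hence $G_0$ is simple and triangle-free.

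Let $X\subseteq U$. By Lemma~\ref{lem:ringcol}, the graph $G_0-X$ is colourable if and only if $K-X$ or $B-X$ is. The former never is, by Lemma~\ref{lem:K}(i), and the latter is colourable if and only if $H-X$ is. This proves property (ii). The disjoint paths $z_ip_ia_io_{i+1}$ show that $G_0$ contains a subdivision of $B$, which gives property (iv).

It remains to find the Hamilton cycles. Let $Y=U$, or let $Y=\{y\}$ with $y\in V(K)-U$. Take a Hamilton cycle of $K-Y$, and let $I$ be the set of indices $j$ such that $e_j$ lies on it. The cycle passes through a vertex of $H-U$, so $I\ne\emptyset$. Replacing each $e_j$, $j\in I$, with a path through $P_j$ from Lemma~\ref{lem:ringpaths}(i) yields a Hamilton cycle of $G_0-Y$.

Finally, let $x\in E_i$, and take $v$ and $v'$ from Lemma~\ref{lem:ringpaths}(ii). Their neighbours $y$ and $y'$ outside the ring are ends of $e_i$ and $e_{i+1}$, respectively. By Lemmas~\ref{lem:order}(ii) and~\ref{lem:K}(iii), there is a Hamilton path of $K$ from $y$ to $y'$ that avoids $e_i$ and $e_{i+1}$ and contains $e_{i-1}$ and $e_{i+2}$. Let $I$ consist of the indices of the edges $e_j$ on this path, and apply Lemma~\ref{lem:ringpaths}(ii). Replace each such $e_j$ with a path through $P_j$, and close the path through $P$. We obtain a Hamilton cycle of $G_0-x$.

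All steps of the construction are explicit and take polynomial time.
\end{proof}

\section{Cyclically 6-connected graphs}\label{sec:six}

Our \emph{superedge} $F$ is obtained from $J_{41}$ by deleting the centres of two blocks that are $20$ positions apart. The ports of each of these two blocks form a \emph{connector}; we number the ports in each connector by $1,2,3$. Note that $F$ has an even number of vertices. Lemma~\ref{lem:flower} gives the following properties.

\begin{enumerate}
\item[(F1)] Any two ports in the same connector are joined by a Hamilton path of $F$.
\item[(F2)] Any two ports in different connectors are joined by a Hamilton path of $F$.
\item[(F3)] Given a connector and a port $y'$ in the other connector, $F$ is covered by two disjoint paths, one from $y'$ to port $2$ of the given connector, and one from its port $3$ to its port $1$.
\item[(F4)] For every vertex $x$ of $F$ there is a connector such that $F-x$ is covered by two disjoint paths leading from ports $1$ and $2$ of this connector to two ports of the other.
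\end{enumerate}

Indeed, (F1) follows from part (i) of the lemma applied to one of the deleted centres, (F2) follows from part (ii), and (F3) from part (iii). For (F4), observe that the block of $x$ is distant from at least one of the two special blocks. Take a Hamilton cycle of $J_{41}-x$ that avoids spoke $3$ of that block, and delete both centres.

Throughout this section, $G_0$ is a simple triangle-free cubic graph and $C$ is a cycle of $G_0$ such that $U=V(G_0)-V(C)$ spans at most one edge. We define a cubic graph $G$ as follows. Replace each edge $e$ of $C$ with a copy $F_e$ of $F$, and assign the connectors of $F_e$ to the ends of $e$. At every vertex $v$ of $C$, consider the two connectors assigned to $v$. Join their ports $2$ by an edge, join their ports $3$ by an edge, and join both ports $1$ to $v$. The third edge at $v$ is retained.

\begin{lemma}\label{lem:sup}
The graph $G$ has the following properties.
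\begin{enumerate}
\item[{\rm (i)}] For every $X\subseteq U$, the graph $G-X$ is colourable if and only if $G_0-X$ is.
\item[{\rm (ii)}] The graph $G-U$ is Hamiltonian. If $G_0-v$ is Hamiltonian for every $v\in V(C)$, then $G-x$ is Hamiltonian for every $x\notin U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe how to \emph{lift} a set $D$ of edges of $G_0$. Assume that every vertex of $C$ is incident with exactly two edges of $D$, with the possible exception of one vertex incident with none.

Assign each edge $e$ of $C$ outside $D$ to one of its non-exceptional ends $v$. The other edge $f$ of $C$ at $v$ lies in $D$. Cover $F_e$ by a Hamilton path from port $2$ to port $1$ of its connector at $v$, using (F1). For each edge $f$ of $C$ that lies in $D$, cover $F_f$ by a Hamilton path between its connectors, using (F2). At an end $v$ to which no edge is assigned, this path ends at port $1$ and continues to $v$. At an end $v$ to which $e$ is assigned, it ends at port $2$ and continues through $F_e$ to $v$. In this way each edge of $C$ in $D$ is replaced with a path that has an even number of inner vertices, and these inner vertices cover all superedges exactly once.

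(i) Given a colouring of $G_0-X$, lift the set of edges having the first two colours. Colour the new paths alternately, and give the third colour to all remaining edges. This is a colouring of $G-X$.

Conversely, consider a colouring of $G-X$. By Parity Lemma, the edges leaving $F_e$ at its two connectors have the same sum of colours. This sum is nonzero, since $J_{41}$ is uncolourable. Assigning it to $e$ yields a colouring of $G_0-X$.

(ii) Lifting $C$, or a Hamilton cycle of $G_0-v$, gives a Hamilton cycle of $G-U$, or of $G-v$.

Now let $x\in V(F_e)$. Write $e=vv'$ so that the connector provided by (F4) is at $v'$. Let $f$ and $f'$ be the other edges of $C$ at $v$ and $v'$, respectively. Cover $F_{f'}$ by a Hamilton path between its ports $1$ and $2$ at $v'$. Join this path to the two paths from (F4), through $v'$ at ports $1$ and directly at ports $2$. We obtain a path $\Pi$ that covers $F_e-x$, $v'$, and $F_{f'}$, and whose ends are two ports of $F_e$ at $v$.

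Take a Hamilton cycle of $G_0-v'$; it contains $f$. Lift it as above, but do not assign $e$ and $f'$ to any vertex, and modify the passage from $F_f$ to $v$ as follows. If $\Pi$ ends at ports $k$ and $1$, leave $F_f$ at port $k$ and go along $\Pi$ to $v$. If $\Pi$ ends at ports $2$ and $3$, cover $F_f$ according to (F3). Leave $F_f$ at port $2$, go along $\Pi$, re-enter $F_f$ at port $3$, and go to $v$ through port $1$. In both cases we obtain a Hamilton cycle of $G-x$.
\end{proof}

\begin{lemma}\label{lem:conn}
The graph $G$ is cyclically $6$-connected.
\end{lemma}

\begin{proof}
Suppose not. Choose a partition $(S,T)$ of $V(G)$ such that both sides contain a cycle and the cut between them is as small as possible; it has at most five edges. By minimality, every vertex has at least two neighbours on its own side.

Call a superedge \emph{split} if it meets both sides. Let $F_e$ be split, where $e=vv'$. Extend the partition of $F_e$ to a partition $(S^+,T^+)$ of $J_{41}$ by putting each deleted centre on the side containing the majority of its neighbours.

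We claim that both $S^+$ and $T^+$ contain a cycle. Suppose that $S^+$ does not, and let $Z$ be a component of the subgraph induced by $S\cap V(F_e)$. Then $Z$ is a tree. It contains at most one port of each connector, for otherwise the corresponding centre would close a cycle in $S^+$. Since each vertex of $Z$ has at least two neighbours in $S$, the tree $Z$ is a path between ports of different connectors, and the neighbours of these ports outside $F_e$ lie in $S$. Let $Z$ have $r$ vertices. Then $r\ge3$, and exactly $r$ edges join $Z$ to $T$.

Consequently, at most $5-r+2\le4$ edges leave $S-V(Z)$. By minimality this set induces a forest, and a forest with at most four outgoing edges has at most two vertices. A cycle in $S$ must therefore traverse $Z$, and the two outer neighbours of the ends of $Z$ must be equal or adjacent. This is impossible, because $G_0$ is simple and $C$ has length at least $4$. The claim follows.

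Since $J_{41}$ is cyclically $6$-connected, at least six of its edges join $S^+$ to $T^+$. At most two of them are incident with the deleted centres. So a split superedge contains at least four edges of the cut, and at most one superedge is split. Note also that consecutive superedges are linked by three edge-disjoint paths, and that each vertex of $U$ has at least two neighbours on $C$.

\paragraph{Case (i).} No superedge is split. If superedges occurred on both sides, the side would change at least twice along $C$, and the cut would have at least six edges. So all superedges lie on one side. Then so do all vertices of $C$ and of $U$, a contradiction.

\paragraph{Case (ii).} The superedge $F_e$ with $e=vv'$ is split. At most one edge of the cut lies outside $F_e$. Hence all other superedges lie on one side, say in $T$, and so do all vertices of $C$ other than $v$ and $v'$.

Suppose that $v\in S$. Then the edge from $v$ to the adjacent unsplit superedge is in the cut, and the neighbour $y$ of $v$ outside the superedges lies in $S$. As $G_0$ is simple, $y\ne v'$, and thus $y\in U$. The vertex $y$ has a second neighbour on $C$, which is not $v'$ because $G_0$ is triangle-free. This gives a second edge of the cut outside $F_e$, a contradiction.

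Therefore $v\in T$, and similarly $v'\in T$. It follows that $U\subseteq T$ and $S\subseteq V(F_e)$. But then at most five edges of $J_{41}$ separate a cycle in $S$ from a cycle in $T^+$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G_0$ and a Hamilton cycle $C$ of $G_0-U$ from Theorem~\ref{thm:hide}, and construct $G$ as above. Its order is $O(|V(G_0)|)$, it contains a subdivision of $G_0$, and the edges spanned by $U$ are unchanged. The other properties follow from Lemmas~\ref{lem:sup} and~\ref{lem:conn}.
\end{proof}

\section{Critical, bicritical, and strictly critical snarks}\label{sec:app}

Let $G(H,U)$ denote the graph provided by Theorem~\ref{thm:main}. Together with Lemma~\ref{lem:ham}, the theorem gives a complete description of its removable sets.

\begin{corollary}\label{cor:rem}
The graph $G(H,U)$ is a snark if and only if $H$ is uncolourable. In that case, a set $X$ of at least two vertices is removable in $G(H,U)$ if and only if $X\subseteq U$ and $H-X$ is uncolourable. In particular, if $H$ is uncolourable and $U$ is independent, then $G(H,U)$ is a critical snark.
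\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
The statements that $G-\{u,v\}$ is colourable for all adjacent pairs, or for all pairs, are in $\NP$. The statements that $G$ is uncolourable, and that $G-\{u,v\}$ is uncolourable for some pair, are in $\coNP$. Connectivity can be tested in polynomial time. Hence all three problems belong to $\DP$.

Colourability of cubic graphs is $\NP$-complete \cite{Holyer}. It is therefore $\DP$-hard to decide whether a pair $(H_1,H_2)$ of cubic graphs satisfies the condition
\begin{equation}\label{eq:pair}
\text{$H_1$ is colourable and $H_2$ is not.}
\end{equation}
Given such a pair, apply Theorem~\ref{thm:main} to $H_2$ and a one-element set. We obtain a graph $G_2$ that is colourable if and only if $H_2$ is, and in which the deletion of any two vertices leaves a colourable graph. Let $H$ be the disjoint union of $H_1$, $G_2$, and $K_{3,3}$. Choose a set $U=\{u_1,u_2,u_3\}\subseteq V(G_2)$ that spans only the edge $u_1u_2$.

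For each two-element set $X\subseteq U$, the graph $H-X$ is colourable if and only if $H_1$ is. Moreover, $H$ is uncolourable if and only if $H_1$ or $H_2$ is. By Corollary~\ref{cor:rem}, the graph $G(H,U)$ is a bicritical snark if \eqref{eq:pair} holds, and it is not even a critical snark otherwise. This proves (i) and (ii).

For (iii), add to $U$ two non-adjacent vertices $u_4,u_5$ of $K_{3,3}$, and call the new set $U'$. The only edge spanned by $U'$ is still $u_1u_2$, so $G(H,U')$ is a critical snark if and only if \eqref{eq:pair} holds. In that case $H-\{u_4,u_5\}$ contains $G_2$ and is uncolourable, so $G(H,U')$ is strictly critical.

For the last statement, let $H$ be the disjoint union of $H_1$ and the Petersen graph, and let $U$ be an independent set of three vertices of the Petersen graph. Then $G(H,U)$ is always a critical snark. As the Petersen graph is bicritical, $G(H,U)$ is bicritical if and only if $H_1$ is colourable.
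\end{proof}

For Theorem~\ref{thm:complex} we use the ring once more, this time as a disjunction.

\begin{lemma}\label{lem:or}
Let $H'$ and $H''$ be cubic graphs whose vertex sets both contain a set $U$. There is a cubic graph $H$ in which $U$ spans no edge and which has the following property: for every $Y\subseteq U$, the graph $H-Y$ is colourable if and only if at least one of $H'-Y$ and $H''-Y$ is.
\end{lemma}

\begin{proof}
By adding theta graphs we may assume that $H'$ and $H''$ have the same order. Identify their vertex sets, keeping $U$ fixed, and identify the half-edges at each vertex. The two graphs become two pairings of one set of half-edges.

The union of these pairings splits into alternating cycles. Write each of them as $x_1,\dots,x_{2r}$, where $x_1x_2,x_3x_4,\dots$ are edges of $H'$ and $x_2x_3,\dots,x_{2r}x_1$ are edges of $H''$. For each cycle take a new isolated edge with ends $f$ and $f'$, and form the sequence $f,x_1,\dots,x_{2r},f'$. Concatenate all these sequences, and join their terms in order to the semiedges $t_1,h_1,t_2,h_2,\dots$ of a ring of the appropriate length. Let $H$ be the resulting graph.

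Condition (A) of Lemma~\ref{lem:ringcol} says that the two halves of each edge of $H''$ have the same colour, with the new edges transmitting the colour from $x_{2r}$ to $x_1$. Condition (B) says the same for $H'$, and also that all new edges have one common colour, which is no restriction. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Add at least one new element to $W$ to obtain a set $U$ of odd size at least $3$. Let $\mathcal{X}$ be the family of all subsets of $U$ that have at least two elements and do not belong to $\Delta$. It is nonempty, since $U\in\mathcal{X}$.

For $X\in\mathcal{X}$ we define a cubic graph $H_X$. Take a new cycle of length $|X|$, join its vertices to the elements of $X$ by a matching, and attach a loop to each element of $X$. Put each element of $U-X$ into its own theta graph. For $Y\subseteq U$, the graph $H_X-Y$ is colourable if and only if $X\subseteq Y$.

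Combine all the graphs $H_X$ by repeated use of Lemma~\ref{lem:or}, combining the only one with itself if $|\mathcal{X}|=1$. We obtain a cubic graph $H$ in which $U$ spans no edge, and such that $H-Y$ is colourable exactly when $Y$ contains a member of $\mathcal{X}$. As $\Delta$ is closed under taking subsets, this happens exactly when $Y\in\mathcal{X}$. In particular, $H$ is uncolourable. By Corollary~\ref{cor:rem}, the graph $G(H,U)$ is the required snark.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $H_0$ be a simple cubic graph of order $n$, and let $H$ be the disjoint union of $H_0$, the Petersen graph, and $K_{3,3}$. If $U$ is a single vertex, then $G(H,U)$ is a hypohamiltonian snark. If $U$ is a partite set of $K_{3,3}$, then $G(H,U)$ is a strictly critical snark. In either case it has order $O(n)$ and contains a subdivision of $H_0$.

A cubic graph of order $O(n)$ has only $2^{O(n)}$ subgraphs, so it arises in this way from at most $2^{O(n)}$ graphs $H_0$. Since there are $n^{n/2-o(n)}$ simple cubic graphs of even order $n$, the result follows.
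\end{proof}

All the snarks constructed here have girth $6$, because they contain long pieces of Isaacs snarks. Our results therefore leave open the conjecture of Nedela and Škoviera \cite{NS} that no bicritical snark has larger girth. They do show that, if the conjecture is true, it is not because irreducible snarks have a simple description. The following weaker question is also open.

\begin{problem}
Is the girth of critical snarks bounded by a constant?
\end{problem}

By Corollary~\ref{cor:count}, the numbers of bicritical and of strictly critical snarks of order at most $N$ are both $N^{\Theta(N)}$. This is too coarse to decide whether the scarcity of small strictly critical snarks persists.

\begin{problem}
Does the proportion of strictly critical snarks among the critical snarks of order $n$ tend to zero?
\end{problem}

\end{document}
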